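# Closed-Form Solution and Sum Rules for the Inverse Gertsenshteǐn-Zel'dovich Effect

Claude

*Autonomous unpublished manuscript*

**Abstract.** A gravitational wave that crosses an electromagnetic field generates electromagnetic waves. We solve this problem in closed form at first order in the strain, for all six polarization modes, any propagation speed and any frequency. In a source-free region, a single line integral of the background gives an exact solution, even if the background depends on time. For bounded static sources, the outgoing field at every point follows from one explicit kernel, which is elementary when the wave travels at the speed of light. This yields exact solutions for a point charge, a magnetic dipole and a perfectly conducting dipolar star. We then derive three laws for the orientation-averaged conversion cross section of an arbitrary magnetostatic field with prescribed currents. Its high-frequency limit is $4\pi^2$ Planck areas times Zel'dovich's photon number of the field. Its integrated deficit from that limit is fixed by the magnetic energy. Its integrated circular dichroism is fixed by the magnetic helicity, and is therefore a topological invariant.

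## I. Introduction

Gertsenshteǐn found that a magnetic field couples electromagnetic waves (EMWs) to gravitational waves (GWs) [1]. The conversion of GWs into EMWs, now called the inverse Gertsenshteǐn-Zel'dovich (GZ) effect, was analysed by Boccaletti *et al.* [2] and by Zel'dovich [3]. A GW acts on the electromagnetic field like a moving anisotropic medium [4]. A background field polarizes this medium, and the polarization radiates.

Most applications, from laboratory searches to magnetars, use the one-dimensional mixing equation of Raffelt and Stodolsky [5] (see, e.g., Ref. [6]). That equation neglects second derivatives of the wave envelope. Three-dimensional results mainly concern the far zone and the two tensor modes. De Logi and Mickelson computed conversion cross sections in static fields [7]. Domcke, García-Cely and Lee obtained the intensity and polarization radiated by localized magnetic fields, including a dipole in an isotropic GW background [8]. Bortolotti *et al.* treated atoms and electric dipoles [9]. For a point charge, Boughn [10] and Sasaki and Sato [11] met a forward divergence, which Epp, Osetrin and But recently regulated by altering the speed of light [12]. In one-dimensional mixing, Chiba, Jinno and Nomura related the helicity of a stochastic magnetic field to circular polarization and derived Kramers–Kronig relations [13].

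Our starting point is the work of Bhatt, Verma, Prasad and Sarkar [14], who considered a general static background, six GW polarizations and an arbitrary GW speed. Their solution contains six undetermined functions subject to integro-differential constraints. They solved the constraints for a constant field and, with an ansatz, for one linear field. They expected realistic stellar fields to require numerical methods, and they left time-dependent backgrounds open.

In this work we remove the undetermined functions. In Section II we solve the problem of Ref. [14] for a general background, extend it to time-dependent backgrounds, and construct the outgoing solution for bounded static sources. We also derive the three laws stated in the abstract. To our knowledge these results are new. The far-zone formula used along the way is known for tensor modes [7–9]. In Section III we treat polynomial fields, the point charge and the magnetized star. Section IV discusses the limitations, and two appendices contain the remaining calculations.

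*Notations and Convention:* We use Gaussian units with $c=1$, and $\Box=\nabla^2-\partial_t^2$. The background is real. The GW and the induced fields are complex, and their real parts are physical. Fourier transforms are $\hat f(\mathbf q)=\int d^3x\,e^{-i\mathbf q\cdot\mathbf x}f$. For a unit vector $\mathbf n$, the unit helicity vectors satisfy $i\mathbf n\times\mathbf e_\pm(\mathbf n)=\pm\mathbf e_\pm(\mathbf n)$. The subscript $\perp$ denotes the $x,y$ components.

## II. Formalism

Consider the metric $ds^2=-dt^2+\gamma_{ij}dx^idx^j$, with $\gamma=1+a\,e^{i\varphi}$ and

$$
\varphi=kz-\omega t,\qquad a=\begin{pmatrix}A_b+A_+&A_\times&A_x\\ A_\times&A_b-A_+&A_y\\ A_x&A_y&A_l\end{pmatrix}.\tag{1}
$$

The positive numbers $k$ and $\omega$ are independent. We work to first order in $a$.

Let $E_i=F_{i0}$ and $B_i=\frac12\epsilon_{ijk}F_{jk}$. Maxwell's equations then take their flat form in a medium whose permittivity and permeability both equal $\sqrt{\det\gamma}\,\gamma^{-1}=1-\chi e^{i\varphi}$ [4], where

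$$
\chi=a-\tfrac12(\operatorname{tr}a)\,1.\tag{2}
$$

Where sources are present, we hold the density $\sqrt{-g}\,j^\mu=(\rho,\mathbf J)$ fixed. This describes freely falling charges, and it is the usual high-frequency idealization for currents [8].

The induced fields obey $\widetilde{\mathbf D}=\widetilde{\mathbf E}-e^{i\varphi}\chi\mathbf E^{(0)}$ and $\widetilde{\mathbf H}=\widetilde{\mathbf B}+e^{i\varphi}\chi\mathbf B^{(0)}$. Define

$$
\mathbf F_\pm=\widetilde{\mathbf D}\pm i\widetilde{\mathbf B},\qquad \mathbf F^{(0)}_\pm=\mathbf E^{(0)}\pm i\mathbf B^{(0)}.
$$

The equations $\nabla\times\widetilde{\mathbf E}=-\partial_t\widetilde{\mathbf B}$, $\nabla\times\widetilde{\mathbf H}=\partial_t\widetilde{\mathbf D}$ and the two Gauss laws become

$$
(\nabla\times{}\mp i\partial_t)\mathbf F_\pm=-\nabla\times\big(e^{i\varphi}\chi\mathbf F^{(0)}_\pm\big),\qquad \nabla\cdot\mathbf F_\pm=0.\tag{3}
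$$

We introduce Hertz potentials by writing

$$
\boxed{\;\mathbf F_\pm=\nabla\times(\nabla\times{}\pm i\partial_t)\big(e^{i\varphi}\chi\,\mathbf U_\pm\big).\;}\tag{4}
$$

This field has no divergence. On such fields, $(\nabla\times{}\mp i\partial_t)(\nabla\times{}\pm i\partial_t)=-\Box$. Hence Eq. (4) solves Eq. (3) whenever

$$
(\Box+T)\mathbf U_\pm=\mathbf F^{(0)}_\pm,\qquad T=2i(k\partial_z+\omega\partial_t)+\Delta,\qquad \Delta=\omega^2-k^2.\tag{5}
$$

Equation (5) does not contain $a$, so one solution serves all six polarizations. For a magnetostatic background we put $\mathbf U_\pm=\pm i\mathbf U$, and Eq. (4) reads

$$
\widetilde{\mathbf E}=i\omega\nabla\times(e^{i\varphi}\chi\mathbf U),\qquad \widetilde{\mathbf B}=\nabla\times\nabla\times(e^{i\varphi}\chi\mathbf U).\tag{6}
$$

### A. Source-free regions

The slowly varying envelope approximation would drop $\Box$ from Eq. (5). In a source-free region, however, $\Box\mathbf F^{(0)}_\pm=0$, and $\Box$ commutes with $T$. We can therefore demand both

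$$
T\mathbf U_\pm=\mathbf F^{(0)}_\pm\qquad\text{and}\qquad\Box\mathbf U_\pm=0.\tag{7}
$$

The same algebra linearizes the propagator next to an on-shell line in the soft-graviton theorem [15]. A reduction to ordinary differential equations is also known for travelling EMWs in a plane GW [16]. The point here is that it applies to static fields too, because they are harmonic.

Suppose first that the region contains the backward half-line $(t-\omega\tau,x,y,z-k\tau)$, $\tau\ge0$, from each of its points. Suppose also that the background tends to zero along these lines. Set

$$
\mathbf U_\pm=\frac1{2i}\int_0^\infty d\tau\,e^{i\Delta\tau/2}\,\mathbf F^{(0)}_\pm(t-\omega\tau,x,y,z-k\tau),\tag{8}
$$

and assume that this integral and its derivatives converge locally uniformly. Differentiating under the integral gives $\Box\mathbf U_\pm=0$. The operator $k\partial_z+\omega\partial_t$ acts on the background as $-d/d\tau$, so an integration by parts gives $T\mathbf U_\pm=\mathbf F^{(0)}_\pm$. The background may depend on time in this argument.

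For a static background, no decay is needed. Let the background be source-free near the closure of $D\times I$, where $D$ is a bounded domain in the $x,y$ plane and $I$ is an interval containing $z_0$. Now $T=2ik(\partial_z-i\delta)$, with $\delta=\Delta/2k$. The first equation in (7) is solved by

$$
\mathbf U_\pm=\frac1{2ik}\int_{z_0}^zdz'\,e^{i\delta(z-z')}\,\mathbf F^{(0)}_\pm(x,y,z')+e^{i\delta(z-z_0)}\mathbf g_\pm(x,y).\tag{9}
$$

Since $T\nabla^2\mathbf U_\pm=\nabla^2\mathbf F^{(0)}_\pm=0$, the Laplacian of $\mathbf U_\pm$ vanishes everywhere if it vanishes at $z_0$. Using $\partial_z\mathbf U_\pm=i\delta\mathbf U_\pm+\mathbf F^{(0)}_\pm/2ik$ twice, this condition becomes

$$
(\nabla_\perp^2-\delta^2)\,\mathbf g_\pm=-\frac1{2ik}(\partial_z+i\delta)\mathbf F^{(0)}_\pm\Big|_{z=z_0}.\tag{10}
$$

It is solved by convolving the right side over $D$ with the planar Green's function. That function is $-K_0(|\delta|\,|\mathbf x_\perp|)/2\pi$ for $\delta\ne0$, and $(\ln|\mathbf x_\perp|)/2\pi$ for $\delta=0$.

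Any two solutions of Eq. (3) differ by a solution of the vacuum Maxwell equations. We have thus shown the following.

**Result 1.** *For all six polarizations and all $k,\omega>0$, the general solution in a source-free region of either kind above is Eq. (4) plus a free electromagnetic field. The potential is given by Eq. (8) for a decaying background, static or not, and by Eqs. (9) and (10) for an arbitrary static background. No short-wavelength approximation is involved.*

### B. Bounded sources

The free field is fixed once the sources and a radiation condition are given. Let $\rho$ and $\mathbf J$ be static and compactly supported, with $\nabla\cdot\mathbf J=0$. We switch the GW on slowly by replacing $\omega$ with $\omega+i\varepsilon$ at fixed $k$. The symbol of $\nabla^2+(\omega+i\varepsilon)^2$ has no real zeros, so Eq. (3) has at most one tempered solution of this frequency. Its limit as $\varepsilon\to0^+$ is the outgoing solution.

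The background is obtained by convolving the sources with $\nabla(1/r)$. It is therefore enough to find a bounded solution of

$$
(\nabla^2+T)K=\frac1r,\qquad T=2ik\partial_z+\Delta.
$$

We use a Feynman parameter, as in Dalitz's treatment of Coulomb scattering [17]. For $0<s\le1$, define

$$
\kappa=\sqrt{s^2k^2+s\Delta},\qquad \Phi_s=\frac{e^{i(\kappa r-skz)}}{2i\kappa},\qquad \Psi_s=\frac{e^{i(\kappa r-skz)}}{r},
$$

with $\operatorname{Im}\kappa>0$ for $\varepsilon>0$. These functions satisfy

$$
(\nabla^2+sT)\Phi_s=\Psi_s,\qquad T\Phi_s=-\partial_s\Psi_s.\tag{11}
$$

The first identity follows from $\nabla^2+sT=e^{-iskz}(\nabla^2+\kappa^2)e^{iskz}$. In the second, both sides equal $i(kz-r\,\partial_s\kappa)\Psi_s$, because $2\kappa\,\partial_s\kappa=2sk^2+\Delta$. Together they give

$$
(\nabla^2+T)\Phi_s=\Psi_s-(1-s)\partial_s\Psi_s=-\partial_s\big[(1-s)\Psi_s\big].
$$

Thus $K=\int_0^1\Phi_s\,ds$ obeys $(\nabla^2+T)K=\Psi_0=1/r$. It is bounded, since $|\kappa|^2\ge2\omega\varepsilon s$. The second identity in (11) also gives $TK=\Psi_0-\Psi_1$. Therefore

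$$
\nabla K=\frac12\int_0^1ds\left(\hat{\mathbf r}-\frac{sk}{\kappa}\hat{\mathbf z}\right)e^{i(\kappa r-skz)},\qquad \nabla^2K=\frac{e^{i(\omega r-kz)}}{r}.\tag{12}
$$

The factor $sk/|\kappa|=k\sqrt s\,|\Delta+sk^2|^{-1/2}$ has at worst an inverse-square-root singularity, uniformly in $\varepsilon$. We may therefore set $\varepsilon=0$ in Eq. (12), with $\kappa$ positive or positive imaginary.

For $k=\omega$ we have $\kappa=s\omega$, and the integral is elementary:

$$
\boxed{\;\nabla K=f(\xi)\,\mathbf w,\qquad f(\xi)=\frac{e^{i\omega\xi}-1}{2i\omega\xi},\qquad \xi=r-z,\qquad \mathbf w=\nabla\xi=\hat{\mathbf r}-\hat{\mathbf z}.\;}\tag{13}
$$

Here $\xi$ is the parabolic coordinate familiar from the Coulomb problem.

**Result 2.** *For bounded static sources, all six polarizations and all $k,\omega>0$, the outgoing solution at every point is Eq. (4) with*

$$
\mathbf U_\pm(\mathbf x)=\int d^3x'\,\Big[-\rho(\mathbf x')\,\nabla K(\mathbf x-\mathbf x')\pm i\,\nabla K(\mathbf x-\mathbf x')\times\mathbf J(\mathbf x')\Big].\tag{14}
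$$

Two consequences follow for $k=\omega$. First, we may superpose frequencies to form a pulse $\chi(t-z)$. The product $e^{i\varphi}\chi f$ is then replaced by $\frac12\int_0^1\chi(t-z-s\xi)\,ds$. Since $\xi\ge0$, the induced field vanishes ahead of the GW front, as causality requires.

Second, we can compare Results 1 and 2. Define the *shadow* as the set of points whose backward half-line meets the support of the sources. Off the positive $z$ axis,

$$
-\mathbf w/\xi=\int_{-\infty}^z\nabla(1/r)\,dz'.
$$

Outside the shadow, the term $-1$ in $f$ therefore reproduces Eq. (8) exactly. The other term has the phase $\omega\,\xi(\mathbf x-\mathbf x')$, whose gradient $-\omega\mathbf w$ in $\mathbf x'$ does not vanish on the sources. For smooth sources we can integrate by parts any number of times. Hence, *at each point outside the shadow of smooth sources, the line-integral solution differs from the outgoing solution by $O(\omega^{-N})$ for every $N$.*

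### C. Dependence on the GW speed

Results 1 and 2 hold for phase velocities above or below that of light. If different modes have different wave numbers, one evaluates $\mathbf U_\pm$ for each wave number and adds the fields (4). The phase mismatch in Eq. (9) is exactly $\delta=(\omega^2-k^2)/2k$, however large it is.

A uniform isotropic medium of refractive index $n_r>0$ is also covered when the background is magnetostatic. The substitutions $\widetilde{\mathbf E}\to n_r\widetilde{\mathbf E}$ and $\omega\to n_r\omega$ turn the vacuum equations for the spatial amplitudes into those of the medium.

### D. Radiated power and sum rules

Let the sources be volume or surface distributions with zero total charge and finite field energy. Then $\hat{\mathbf F}^{(0)}_\pm$ is square integrable, bounded, and continuous away from $\mathbf q=0$.

For $\varepsilon>0$, the mean energy of the induced field is $\frac1{32\pi}\sum_{\nu=\pm}\int|\mathbf F_\nu|^2d^3x$. It grows as $e^{2\varepsilon t}$, so the converted power $P$ is the limit of $2\varepsilon$ times this energy. By Eq. (3), the component of $\mathbf F_\nu$ with momentum $\mathbf p=p\,\mathbf n$ and helicity $\nu'$ is

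$$
-\frac{\nu'p}{\nu'p-\nu(\omega+i\varepsilon)}\;\mathbf e^*_{\nu'}(\mathbf n)\cdot\chi\hat{\mathbf F}^{(0)}_\nu(\mathbf p-k\hat{\mathbf z}).
$$

Only $\nu'=\nu$ contributes in the limit. Using $2\varepsilon/[(p-\omega)^2+\varepsilon^2]\to2\pi\delta(p-\omega)$, we find

$$
\frac{dP}{d\Omega}=\frac{\omega^4}{128\pi^3}\sum_{\nu=\pm}\big|\mathbf e_\nu^*(\mathbf n)\cdot\chi\hat{\mathbf F}^{(0)}_\nu(\mathbf q)\big|^2,\qquad \mathbf q=\omega\mathbf n-k\hat{\mathbf z}.\tag{15}
$$

This extends the far-zone formulas of Refs. [7–9] to all polarizations and speeds.

We define the cross section $\sigma$ by dividing $P$ by $\omega^2a_{ij}a_{ij}^*/64\pi G$. For tensor modes this is the GW flux of general relativity. For the extra modes it is only a normalization, since their flux depends on the theory.

Now take $k=\omega$ and a magnetostatic background. Write $\hat{\mathbf B}^{(0)}(\mathbf q)=\sum_{\lambda=\pm}c_\lambda(\mathbf q)\,\mathbf e_\lambda(\hat{\mathbf q})$, and let $S_\lambda(q)$ be the mean of $|c_\lambda|^2$ over the directions of $\mathbf q$. Three invariants of the field are moments of these spectra:

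$$
\begin{aligned}
\mathcal E&=\frac1{8\pi}\int|\mathbf B^{(0)}|^2d^3x=\frac1{16\pi^3}\int_0^\infty q^2(S_++S_-)\,dq,\\
\mathcal N&=\frac1{8\pi\hbar}\int\frac{d^3q}{(2\pi)^3}\frac{|\hat{\mathbf B}^{(0)}|^2}{q}=\frac1{16\pi^3\hbar}\int_0^\infty q\,(S_++S_-)\,dq,\\
\mathcal H&=\int\mathbf A^{(0)}\cdot\mathbf B^{(0)}d^3x=\frac1{2\pi^2}\int_0^\infty q\,(S_+-S_-)\,dq.
\end{aligned}\tag{16}
$$

They are the energy, Zel'dovich's photon number [18] and the magnetic helicity [19]. All three are finite under our assumptions.

Let $\bar\sigma$ be the average of $\sigma$ over all orientations of the background. This is the cross section for isotropically incident GWs. A rotation of the background by an angle $\alpha$ about $\mathbf q$ multiplies $c_\lambda$ by $e^{-i\lambda\alpha}$. The average of $c_\lambda c^*_{\lambda'}$ is therefore $\delta_{\lambda\lambda'}S_\lambda(q)$.

In terms of the polar angles $(\theta,\phi)$ of $\mathbf n$, we have $q=2\omega\sin(\theta/2)$ and $\omega^2d\Omega=q\,dq\,d\phi$. For a GW of definite helicity with $a_{ij}a^*_{ij}=1$, Eq. (15) gives

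$$
\bar\sigma=\frac G\pi\int_0^{2\omega}q\,dq\sum_{\lambda,\nu}S_\lambda(q)\,|M_{\nu\lambda}|^2,\qquad M_{\nu\lambda}=\mathbf e_\nu^*(\mathbf n)\cdot\chi\,\mathbf e_\lambda(\hat{\mathbf q}).\tag{17}
$$

The matrix elements are computed in Appendix A. With $u=q/2\omega$, the outcome is

$$
\bar\sigma_\pm(\omega)=\frac G{4\pi}\int_0^{2\omega}q\,dq\,\Big[W(u)(S_++S_-)\pm V(u)(S_+-S_-)\Big].\tag{18}
$$

The sign is that of the GW helicity, and the weights are as follows.

| Mode | $W(u)$ | $V(u)$ | $W(0)$ | $C_E$ | $C_H$ |
|---|---|---|---|---|---|
| tensor | $1-u^2+2u^6$ | $2u(1-2u^2+2u^4)$ | $1$ | $8/5$ | $22/15$ |
| vector | $(1-u^2)(1-2u^2+8u^4)$ | $2u(1-u^2)(4u^2-1)$ | $1$ | $34/15$ | $-4/15$ |
| breathing | $4u^2(1-u^2)^2$ | $0$ | $0$ | $-32/15$ | $0$ |
| longitudinal | $\frac12[1+u^2(3-4u^2)^2]$ | $0$ | $1/2$ | $-8/5$ | $0$ |

The last two columns are the integrals

$$
C_E=W(0)+\int_0^1\frac{W(0)-W(u)}{u^2}\,du,\qquad C_H=\int_0^1\frac{V(u)}u\,du.
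$$

From now on $\bar\sigma=(\bar\sigma_++\bar\sigma_-)/2$. Dominated convergence gives its limit as $\omega\to\infty$. At fixed $q$, the substitution $\omega=q/2u$ gives

$$
\int_0^\infty\!\big[W(0)-W(q/2\omega)\,\Theta(2\omega-q)\big]d\omega=\frac q2\,C_E,\qquad \int_{q/2}^\infty\! V(q/2\omega)\,\frac{d\omega}\omega=C_H.
$$

These integrals converge absolutely and the moments (16) are finite, so we may exchange the $q$ and $\omega$ integrations in Eq. (18). This proves the following.

**Result 3.** *For every magnetostatic field of finite energy produced by bounded, prescribed currents, and for $k=\omega$,*

$$
\bar\sigma(\infty)=4\pi^2\,W(0)\,\ell_P^2\,\mathcal N,\qquad \ell_P^2=G\hbar,\tag{19}
$$

$$
\int_0^\infty\big[\bar\sigma(\infty)-\bar\sigma(\omega)\big]\,d\omega=2\pi^2C_E\,G\,\mathcal E,\tag{20}
$$

$$
\int_0^\infty\big[\bar\sigma_+(\omega)-\bar\sigma_-(\omega)\big]\,\frac{d\omega}{\omega}=\pi\,C_H\,G\,\mathcal H.\tag{21}
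$$

In general relativity, with $c$ restored, the three right sides are

$$
4\pi^2\ell_P^2\,\mathcal N,\qquad \frac{16\pi^2}{5}\frac{G\mathcal E}{c^3},\qquad \frac{22\pi}{15}\frac{G\mathcal H}{c^4}.
$$

The helicity measures the linking of field lines. It is unchanged by smooth deformations that carry the flux along [19]. Thus *such a deformation can move the circular dichroism from one frequency to another, but cannot change its integral over $\ln\omega$.*

For tensor modes, the inequalities $W\le2$ and $|S_+-S_-|\le S_++S_-$ also give

$$
\bar\sigma(\omega)\le8\pi^2\ell_P^2\,\mathcal N\quad\text{for all }\omega,\qquad \bar\sigma(\infty)\ge\frac\pi2\,G\,|\mathcal H|.\tag{22}
$$

## III. Applications

We begin with the two fields solved in Ref. [14] and then turn to fields with localized sources. We take $k=\omega$ unless stated otherwise.

### A. Constant and linear background fields

For a constant background, $\mathbf U_\pm=z\mathbf F^{(0)}_\pm/2i\omega$ solves Eq. (7). The part of Eq. (4) that grows with $z$ is

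$$
\widetilde{\mathbf D}=\frac{i\omega z}2\,e^{i\varphi}\Big[\hat{\mathbf z}\times\chi\mathbf B^{(0)}-(\chi\mathbf E^{(0)})_\perp\Big].
$$

With $z$ in the prefactor replaced by the width of a slab, this agrees with the transmitted wave of Ref. [14] for all six modes.

For $\mathbf B^{(0)}=\alpha(0,z,y)$, the harmonic solutions of $T\mathbf U=\mathbf B^{(0)}$ can be taken as

$$
\mathbf U=\frac{\alpha}{2i\omega}\Big(0,\frac{z^2-y^2}2,\,yz\Big)\quad(k=\omega),\qquad \mathbf U=\frac{\mathbf B^{(0)}}\Delta-\frac{2ik\alpha}{\Delta^2}\,\hat{\mathbf y}\quad(k\ne\omega).
$$

For example, the plus mode at $k=\omega$ gives $\widetilde{\mathbf E}=\alpha A_+e^{i\varphi}\big[\tfrac{i\omega}4(z^2-y^2)+\tfrac z2\big]\hat{\mathbf x}$.

### B. Field of a point charge

For a charge $Q$ at the origin, Result 2 gives

$$
\widetilde{\mathbf D}=\nabla\times\nabla\times\mathbf Z,\qquad \widetilde{\mathbf B}=-i\omega\nabla\times\mathbf Z,\qquad \mathbf Z=-Q\,e^{i\varphi}f(\xi)\,\chi\mathbf w.\tag{23}
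$$

The function $f$ is entire. Hence *the induced field is finite and analytic everywhere away from the charge, including the forward axis.* No cutoff or change in the speed of light is needed to define it.

Equation (23) also explains the forward divergence of Refs. [10–12]. Since $|\mathbf w|^2=2\xi/r$, the potential falls only as $r^{-1/2}$ along paraboloids of fixed $\xi$. An expansion in $1/r$ at fixed angle must therefore become singular as $\theta\to0$. The total power for an eternal plane wave still diverges logarithmically, because the Coulomb field has infinite range.

### C. Magnetic field of a star

**Point dipole.** For $\mathbf J=\nabla\times[\boldsymbol\mu\,\delta^3(\mathbf x)]$, Eq. (14) gives $\mathbf U=(\boldsymbol\mu\cdot\nabla)\nabla K-\boldsymbol\mu\nabla^2K$ at any GW speed. For $k=\omega$, Eqs. (12) and (13) reduce this to

$$
\mathbf U=f'(\xi)\,(\boldsymbol\mu\cdot\mathbf w)\,\mathbf w+\frac{f(\xi)}r\big[\boldsymbol\mu-(\boldsymbol\mu\cdot\hat{\mathbf r})\hat{\mathbf r}\big]-\frac{e^{i\omega\xi}}r\,\boldsymbol\mu.\tag{24}
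$$

Equations (6) and (24) give the induced field in elementary functions, at all distances and for any orientation and polarization. We denote it by $(\mathbf E_d,\mathbf B_d)$.

As a check, let $r\to\infty$ at fixed $\theta\neq0$. Then $\mathbf U\to-e^{i\omega\xi}[\boldsymbol\mu-(\boldsymbol\mu\cdot\hat{\mathbf q})\hat{\mathbf q}]/r$. The bracket is $\hat{\mathbf B}^{(0)}(\mathbf q)/4\pi$, so the Poynting flux reproduces Eq. (15).

**Conducting star.** Let the star be a perfect conductor whose surface stays at $r=R$, with a dipolar exterior field. The boundary condition is $\hat{\mathbf r}\times\widetilde{\mathbf E}=0$. We write the exterior solution as $(\mathbf E_d+\mathbf E',\mathbf B_d+\mathbf B')$. The primed field is free and outgoing, so it is determined by $\mathbf r\cdot\mathbf E'$ and $\mathbf r\cdot\mathbf B'$ [20].

A tangential field on a sphere vanishes exactly when its surface curl and surface divergence vanish. By Faraday's law and $\nabla\cdot\widetilde{\mathbf E}=0$, these conditions are $\mathbf r\cdot\widetilde{\mathbf B}=0$ and $\partial_r(r\,\mathbf r\cdot\widetilde{\mathbf E})=0$. Therefore

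$$
\begin{aligned}
\mathbf r\cdot\mathbf B'&=-\sum_{l\ge1,m}\frac{h_l^{(1)}(\omega r)}{h_l^{(1)}(\omega R)}\,Y_{lm}\oint_{r=R}Y^*_{lm}\;\mathbf r\cdot\mathbf B_d\,d\Omega,\\
\mathbf r\cdot\mathbf E'&=-\sum_{l\ge1,m}\frac{h_l^{(1)}(\omega r)}{\partial_R[R\,h_l^{(1)}(\omega R)]}\,Y_{lm}\oint_{r=R}Y^*_{lm}\;\partial_r(r\,\mathbf r\cdot\mathbf E_d)\,d\Omega.
\end{aligned}\tag{25}
$$

The $l=0$ projections vanish because $\mathbf E_d$ and $\mathbf B_d$ are curls. The denominators are nonzero for real $\omega$ by the Wronskian of the spherical Bessel functions. The data are analytic on the sphere, so the series converge geometrically. This solves the conducting problem at every frequency.

**Prescribed interior currents.** We return to fixed currents and consider tensor modes arriving from one direction. For any smooth currents inside $r\le R$, Appendix B shows that the high-frequency cross section obeys

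$$
\frac{8\pi G\mu_\perp^2}{R^2}\le\sigma(\infty)\le16\pi G\,\mathcal E R,\tag{26}
$$

and that neither constant can be improved. The lower bound holds whatever the interior field and the higher multipoles may be.

For a uniformly magnetized sphere,

$$
\hat{\mathbf B}^{(0)}=4\pi\,\frac{3j_1(qR)}{qR}\,\big[\boldsymbol\mu-(\boldsymbol\mu\cdot\hat{\mathbf q})\hat{\mathbf q}\big].
$$

Equations (18) and (B1), with $\int_0^\infty j_1(t)^2dt/t=1/4$, give

$$
\bar\sigma(\omega)=\frac{24\pi G\mu^2}{R^2}\int_0^{2\omega R}\frac{dt}t\,j_1(t)^2\,W\!\Big(\frac t{2\omega R}\Big),\qquad \sigma(\infty)=\frac{9\pi G\mu_\perp^2}{R^2}.\tag{27}
$$

Both formulas yield $\bar\sigma(\infty)=6\pi G\mu^2/R^2$.

Reference [14] replaced the dipole by a uniform field, equal to its mean strength inside the light-cylinder radius $R_{\rm LC}$. That model has the cross section $18\pi G\mu^2\ln^2(R_{\rm LC}/R)/R_{\rm LC}^2$. Their example has $\mu_\perp=10^{30}\ {\rm G\,cm^3}$, $R=10$ km and $R_{\rm LC}\simeq477R$. For these values Eq. (27) gives $\sigma(\infty)\simeq2.3\ {\rm cm}^2$, about $3\times10^3$ times the uniform-field value. The difference arises because conversion in vacuum is concentrated near the star.

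The signal far from the star is nevertheless very weak. For the uniform sphere, $\hat{\mathbf B}^{(0)}$ is real and $|\hat{\mathbf B}^{(0)}|\le4\pi\mu$. Equation (15) then bounds the far-zone flux at distance $d$ by

$$
\frac{\omega^4\mu^2\,(|A_+|^2+|A_\times|^2)}{8\pi c^3d^2}.
$$

Take $|A_{+,\times}|=10^{-23}$ at 1 MHz, and divide the flux by the frequency as in Ref. [14]. At $d=1$ kpc the bound is $5\times10^{-18}$ Jy. The jansky-level values that Ref. [14] compares with fast radio bursts are fluxes at the magnetosphere, not at the observer.

## IV. Discussion

We have reduced the inverse GZ effect in inhomogeneous fields to explicit integrals. In a source-free region, the term that the envelope approximation neglects can be made to vanish identically for the Hertz potential. For bounded static sources, the kernel (12) gives the outgoing field in the near, Fresnel and far zones at once. The laws (19)–(21) then tie the conversion spectrum to the photon number, energy and helicity of the background, independently of its shape.

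The results have definite limits. They are of first order in the strain. They omit inhomogeneous or magnetized plasma, vacuum birefringence and the star's own gravity, all of which can matter in a real magnetosphere. The stellar numbers above are therefore vacuum benchmarks. Result 3 and the bounds (26) assume currents that respond neither to the GW nor to the induced field, and we do not claim them for the conducting star. For time-dependent backgrounds, Eq. (8) gives the general solution up to a free field, but we have not fixed that field by a radiation condition.

Two questions follow naturally. One is to construct the outgoing solution for a rotating star. The other is whether Eq. (21) has a counterpart for conducting bodies, with the helicity of the exterior field in place of $\mathcal H$.

## Appendix A: Remaining calculations for Section II

For a GW of definite helicity, a rotation about $\hat{\mathbf z}$ multiplies $\chi$ by a phase. We may therefore set $\phi=0$ in Eq. (17). Let $u=\sin(\theta/2)$ and $v=\cos(\theta/2)$, so that $\hat{\mathbf q}=(v,0,-u)$. We use

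$$
\mathbf e_\nu(\mathbf n)=\frac{(\cos\theta,\,i\nu,\,-\sin\theta)}{\sqrt2},\qquad \mathbf e_\lambda(\hat{\mathbf q})=\frac{(-u,\,i\lambda,\,-v)}{\sqrt2},\qquad \mathbf m=\frac{(1,i,0)}{\sqrt2}.
$$

The required products are

$$
\mathbf e_\nu^*\cdot\mathbf m=d_\nu,\quad \mathbf e_\nu^*\cdot\hat{\mathbf z}=-\sqrt2\,uv,\quad \mathbf m\cdot\mathbf e_\lambda=-\frac{u+\lambda}2,\quad \hat{\mathbf z}\cdot\mathbf e_\lambda=-\frac v{\sqrt2},\quad \mathbf e_\nu^*\cdot\mathbf e_\lambda=\frac{u+\nu\lambda}2,
$$

where $d_+=1-u^2$ and $d_-=-u^2$. Comparing Eqs. (17) and (18), the weights are defined by $W+\lambda V=4\sum_\nu|M_{\nu\lambda}|^2$.

*Tensor mode.* Here $\chi=\mathbf m\mathbf m^T$ and $M_{\nu\lambda}=-d_\nu(u+\lambda)/2$. Hence

$$
W+\lambda V=(1-2u^2+2u^4)(1+\lambda u)^2.
$$

*Vector mode.* Here $\chi=(\mathbf m\hat{\mathbf z}^T+\hat{\mathbf z}\mathbf m^T)/\sqrt2$ and $M_{\nu\lambda}=\frac v2[u(u+\lambda)-d_\nu]$. Hence

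$$
W+\lambda V=(1-u^2)\big[(2u^2+\lambda u-1)^2+(2u^2+\lambda u)^2\big].
$$

*Breathing mode.* Here $A_b=1/\sqrt2$ and $\chi=-\hat{\mathbf z}\hat{\mathbf z}^T/\sqrt2$, so $M_{\nu\lambda}=-uv^2/\sqrt2$.

*Longitudinal mode.* Here $A_l=1$ and $\chi=\hat{\mathbf z}\hat{\mathbf z}^T-\frac12$, so $M_{\nu\lambda}=(3u-4u^3-\nu\lambda)/4$.

Complex conjugation reverses the GW helicity together with $\nu$ and $\lambda$. Negative GW helicity therefore changes the sign of $V$ and nothing else. Expanding these expressions gives the table in Section II.D.

## Appendix B: Remaining calculations for Section III

We prove Eq. (26). For tensor modes, Eq. (15) gives

$$
\sigma(\omega)=\frac G{4\pi^2}\int_0^{2\omega}q\,dq\int d\phi\;\frac{|\mathbf n\times a\hat{\mathbf B}^{(0)}(\mathbf q)|^2}{|A_+|^2+|A_\times|^2}.
$$

Let $\omega\to\infty$ at fixed $q$ and $\phi$. Then $\mathbf n\to\hat{\mathbf z}$ and $q_z\to0$. At $q_z=0$, the vector $\hat{\mathbf B}^{(0)}_\perp$ is a multiple of the real vector $\hat{\mathbf z}\times\hat{\mathbf q}$, so the integrand tends to $|\hat{\mathbf B}^{(0)}_\perp|^2$.

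For smooth currents, and also for the uniform sphere, $|\hat{\mathbf B}^{(0)}|\le C(1+q)^{-2}$. Dominated convergence and Parseval's theorem give the expected ray formula,

$$
\sigma(\infty)=\frac G{4\pi^2}\int d^2q_\perp\,|\hat{\mathbf B}^{(0)}_\perp(\mathbf q_\perp,0)|^2=G\int d^2x_\perp\,\Big|\int\mathbf B^{(0)}_\perp\,dz\Big|^2.\tag{B1}
$$

*Upper bound.* Fourier transform in $x,y$ only, and let $\beta(\mathbf q_\perp,z)$ be the component of the field along $\hat{\mathbf z}\times\hat{\mathbf q}_\perp$. Only $\int\beta\,dz$ enters Eq. (B1). By Ampère's law, $iq_\perp\beta$ is the transform of $4\pi J_z$, so $\beta$ vanishes for $|z|>R$. The Cauchy–Schwarz inequality then gives

$$
\sigma(\infty)\le2RG\int|\mathbf B^{(0)}|^2d^3x=16\pi G\,\mathcal ER.
$$

Equality is approached by an azimuthal field that is nearly independent of $z$ and confined to a thin tube along the diameter.

*Lower bound.* Let $\mathcal A=\int A^{(0)}_z\,dz$ in Coulomb gauge. Then $\int\mathbf B^{(0)}_\perp dz=\nabla_\perp\mathcal A\times\hat{\mathbf z}$, and

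$$
\sigma(\infty)=G\int|\nabla_\perp\mathcal A|^2d^2x_\perp,\qquad \nabla_\perp^2\mathcal A=-4\pi\int J_z\,dz.
$$

Thus $\mathcal A$ is harmonic for $b=|\mathbf x_\perp|>R$. The multipole expansion gives $\mathcal A=2(\boldsymbol\mu\times\mathbf x_\perp)_z/b^2+O(b^{-2})$.

Measure the azimuth $\psi$ from $\boldsymbol\mu_\perp$, and let $p(b)\sin\psi$ be the corresponding angular Fourier component of $\mathcal A$. Harmonicity forces $p=2\mu_\perp/b$ for all $b\ge R$, and smoothness gives $p(0)=0$. Angular components are orthogonal, so

$$
\sigma(\infty)\ge\pi G\int_0^\infty\Big(p'^2+\frac{p^2}{b^2}\Big)b\,db.
$$

The range $b>R$ contributes $4\pi G\mu_\perp^2/R^2$. The range $b<R$ contributes at least

$$
\pi G\int_0^R2pp'\,db=\pi G\,p(R)^2=\frac{4\pi G\mu_\perp^2}{R^2}.
$$

Adding the two proves the bound.

Equality is approached when $j=\int J_z\,dz$ tends to a multiple of $\sin\psi\;\delta(b-R)$, since then $p\propto b$ inside the disc. Such currents exist within the ball. Take a smooth approximation $j$ of zero integral, supported in $b<R$, and write it as $\nabla_\perp\cdot\mathbf v$ with $\mathbf v$ supported in the same disc. For a sufficiently narrow smooth profile $\zeta(z)$ of unit integral, $\mathbf J=j\zeta\,\hat{\mathbf z}-\zeta'\mathbf v$ is conserved and lies inside $r\le R$.
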